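\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{K}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\title{Dimensions of permanental varieties\\ of multidimensional arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

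\begin{document}
\maketitle

\begin{abstract}
Consider the permanents of order $h$ of a generic
$n_0\times\cdots\times n_r$ array in characteristic zero, where
$h\leq n_0\leq\cdots\leq n_r$. We show that their zero locus has
dimension $(h-1)n_1\cdots n_r$ whenever the interval $[n_0,n_1]$
contains a prime larger than $h$. For cubical arrays of arbitrary order
we determine both the dimension and the codimension asymptotically,
uniformly in $h$. In particular, the critical locus of the
$(r+1)$-dimensional permanent of order $n$ has codimension
$(2-o(1))n^r$, and exactly $2n^r$ when $n$ is prime. For a prime $p$,
the maximal permanents of a $(p-1)\times p\times\cdots\times p$ array
cut out a reduced complete intersection. These results come from a
general theorem: an integral multilinear form that is invariant under a
transitive $p$-group, and has degree prime to $p$ as a weighted
hypergraph, has multiplicity loci of the least possible dimension.
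Counting orbits gives a Frobenius splitting, and the splitting bounds
orders of vanishing along every subvariety.
\end{abstract}

\section{Introduction}

Fix $r\geq1$, and let $X=(x_{i_0\ldots i_r})$ be an
$n_0\times\cdots\times n_r$ array of independent variables. The
permanent of a cubical array of order $n$ is
\[
 \per_{n,r}=\sum_{\sigma_1,\ldots,\sigma_r\in S_n}\
            \prod_{i=1}^n x_{i,\sigma_1(i),\ldots,\sigma_r(i)};
\]
see \cite{DG}. It enumerates the perfect matchings of the complete
$(r+1)$-partite hypergraph. The case $r=1$ is the usual permanent, and
the case $r=2$ is the full polarization of the usual permanent. Let
$I_h(n_0,\ldots,n_r)\subset\kk[X]$ be generated by the permanents of
all cubical subarrays of order $h$, and let $V_h(n_0,\ldots,n_r)$ be its
zero set over an algebraic closure of the field $\kk$. When all sides
equal $n$ we write $I_h^r(n)$ and $V_h^r(n)$. A \emph{layer} is the set
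of entries with a given index $i_0$. Codimensions are taken in the
affine space of all arrays.

For matrices, Kirkup studied the minimal primes of these ideals
\cite{Kirkup}. Boralevi, Carlini, Micha\l ek, and Ventura studied their
heights, and conjectured that $I_k(k,k+1)$ is a complete intersection
\cite[Conjecture~3.4]{BCMV}. Xie then found the dimension for every
matrix format in characteristic different from two, and showed that
this complete intersection is reduced \cite{Xie}. For the critical
locus, Xie's induction gains two in codimension each time the order
increases by one. When $r\geq2$, the expected gain is about $2rn^{r-1}$,
and the expected codimension is far larger than the degree. We know of
no earlier determination of even its order of growth.

Arrays with at most $h-1$ nonzero layers lie in $V_h$. Our first result
says that, in most formats, no component is larger than these linear
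spaces.

\begin{theorem}\label{thm:dimension}
Let $1\leq h\leq n_0\leq n_1\leq\cdots\leq n_r$. Suppose that $p$ is a
prime with $n_0\leq p\leq n_1$ and $h<p$, and that $\kk$ has
characteristic zero or $p$. Then
\begin{equation}\label{eq:main}
 \dim\kk[X]/I_h(n_0,\ldots,n_r)=(h-1)\,n_1\cdots n_r,
\end{equation}
so the ideal has height $(n_0-h+1)\,n_1\cdots n_r$.
\end{theorem}

By the theorem of Baker, Harman, and Pintz \cite{BHP}, the interval
$[x-x^{0.525},x]$ contains a prime for every sufficiently large $x$.
Thus, in characteristic zero, \eqref{eq:main} holds whenever $n_1$ is
large and $n_0<n_1-n_1^{0.525}$. It also holds for all proper
subpermanents of a cube of prime order. For the other cubes we obtain
the leading term.

\begin{theorem}\label{thm:cubes}
Fix $r$, and let $\kk$ have characteristic zero. As $n\to\infty$,
uniformly for $1\leq h<n$,
\begin{align*}
 \dim V_h^r(n)&=\bigl(1+O_r(n^{-0.475})\bigr)(h-1)\,n^r,\\
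 \codim V_h^r(n)&=\bigl(1+O_r(n^{-0.475})\bigr)(n-h+1)\,n^r.
\end{align*}
\end{theorem}

\begin{samepage}
\begin{corollary}\label{cor:critical}
In characteristic zero and for fixed $r$,
\[
 \codim\Crit(\per_{n,r})=(2-o(1))\,n^r.
\]
If $n$ is prime, the codimension is exactly $2n^r$, both in
characteristic zero and in characteristic $n$.
\end{corollary}
\end{samepage}

At prime order we also obtain the multidimensional form of the
conjecture of \cite{BCMV}, together with reducedness.

\begin{theorem}\label{thm:radical}
Let $p$ be prime. Over every field of characteristic zero or $p$, the
ideal $I_{p-1}(p-1,p,\ldots,p)$ is radical and is a complete
intersection of height $p^r$.
\end{theorem}

Behind these statements is a theorem that uses very little about
permanents. For a polynomial $F$, let $M_k(F)$ be the closed set of
points at which $F$ vanishes to order at least $k$. Write $\one$ for the
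all-ones vector.

\begin{theorem}\label{thm:symmetry}
Let a finite $p$-group $G$ act transitively on a set $\Omega$ with $N$
elements. Let $m\geq1$, and let
\[
 F(y,x_1,\ldots,x_m)
   =\sum_{\omega\in\Omega}y_\omega\,\Phi_\omega(x_1,\ldots,x_m)
\]
be a multilinear form with integer coefficients in $m+1$ vectors indexed
by $\Omega$. Suppose that $F$ is invariant under the diagonal action of
$G$, and that the integer $F(\one,\ldots,\one)/N$ is prime to $p$. Then
the following hold over every field of characteristic zero or $p$.
\begin{enumerate}
\item[\textup{(a)}] For $2\leq k\leq m+1$, the locus $M_k(F)$ has
codimension $kN$.
\item[\textup{(b)}] The $N$ forms $\Phi_\omega$ are a regular sequence
and generate a radical ideal.
\end{enumerate}
\end{theorem}

Several ideas in the proof are borrowed. The introduction of \cite{Xie}
reports an earlier preprint that proves a Frobenius-splitting statement
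for matrices of prime size by a trace calculation. We know that preprint
only through this description. The idea of working at prime size in the
matching characteristic belongs to it, and we claim nothing new about
permanents of matrices. The link between point counts and splittings
goes through the Chevalley--Warning congruence and Fedder's criterion
\cite{Fedder}, as in Knutson's work \cite{Knutson}. The orbit count is
of the kind used by Rivest and Vuillemin \cite{RV}. The passage from the
splitting to part (a) is modelled on two facts in characteristic zero:
Musta\c t\u a's comparison of an ideal $(\Phi_\omega)$ with the
polynomial $\sum y_\omega\Phi_\omega$ \cite{Mustata}, and the bound on
minimal exponents in terms of multiplicity \cite{MP}. Neither fact is
needed below.

Section~\ref{sec:count} constructs the splitting.
Section~\ref{sec:dimension} proves Theorem~\ref{thm:symmetry}(a) and
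Theorem~\ref{thm:dimension}, and Section~\ref{sec:cubes} passes to cubes
of arbitrary order. Theorem~\ref{thm:symmetry}(b) and
Theorem~\ref{thm:radical} are proved in Section~\ref{sec:radical}.
Section~\ref{sec:consequences} gives applications to strength and
tensor ranks, and lists the cases that remain open.

\section{A point count and two elementary lemmas}\label{sec:count}

Keep the hypotheses of Theorem~\ref{thm:symmetry}. In this section $\kk$
is algebraically closed, and except in Lemma~\ref{lem:average} it has
characteristic $p$. Let $R$ be the polynomial ring over $\kk$ in the
$mN$ entries $x_{s,\omega}$ of $x_1,\ldots,x_m$, and put
\[
 I=(\Phi_\omega:\omega\in\Omega),\qquad
 f=\prod_{\omega\in\Omega}\Phi_\omega.
\]
The degree $mN$ of $f$ equals the number of variables.

\begin{lemma}[Orbit count]\label{lem:count}
The coefficient $\kappa\in\F_p$ of
$\prod_{s,\omega}x_{s,\omega}^{p-1}$ in $f^{p-1}$ is nonzero.
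\end{lemma}

\begin{proof}
Let $Z\subset\F_p^{mN}$ be the set of common zeros of the
$\Phi_\omega$. Invariance of $F$ gives
$\Phi_{g\omega}(gx)=\Phi_\omega(x)$, so $G$ acts on $Z$. By
transitivity, a tuple fixed by $G$ has the form
$(t_1\one,\ldots,t_m\one)$. At such a tuple every $\Phi_\omega$ takes
the value $c\,t_1\cdots t_m$, where $c=F(\one,\ldots,\one)/N$. Since $c$
is prime to $p$, exactly $p^m-(p-1)^m$ fixed tuples lie in $Z$. All
other orbits have size divisible by $p$. Hence
\begin{equation}\label{eq:orbits}
 |Z|\equiv(-1)^{m+1}\pmod p.
\end{equation}

On the other hand,
\[
 |Z|\equiv\sum_{x\in\F_p^{mN}}\
       \prod_{\omega\in\Omega}\bigl(1-\Phi_\omega(x)^{p-1}\bigr)
       \pmod p.
\]
A monomial sums to zero over $\F_p^{mN}$ unless each of its $mN$
exponents is a positive multiple of $p-1$. The product has degree at
most $mN(p-1)$, so only $\prod x_{s,\omega}^{p-1}$ contributes. This
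monomial has coefficient $(-1)^N\kappa$ and sums to $(-1)^{mN}$. Thus
\begin{equation}\label{eq:warning}
 |Z|\equiv(-1)^{(m+1)N}\kappa\pmod p,
\end{equation}
and comparison with \eqref{eq:orbits} finishes the proof.
\end{proof}

Define an additive map $\Tr\colon R\to R$ by
\[
 \Tr\Bigl(a\prod x_{s,\omega}^{e_{s,\omega}}\Bigr)
   =a^{1/p}\prod x_{s,\omega}^{(e_{s,\omega}+1)/p-1}
\]
when all $e_{s,\omega}\equiv-1\pmod p$, and by zero on the other
monomials. It satisfies $\Tr(u^pv)=u\Tr(v)$, and it extends to each
localization of $R$ by $\Tr(v/u)=\Tr(u^{p-1}v)/u$. The polynomial
$f^{p-1}$ is homogeneous of degree $mN(p-1)$, so
Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:trace}
 \Tr(f^{p-1})=\kappa\in\F_p^\times.
\end{equation}

\begin{lemma}[Orders of vanishing]\label{lem:orders}
Let $P\supset I$ be a prime of $R$. Suppose that
$\Psi_1,\ldots,\Psi_N$ generate $IR_P$ and that
$\Psi_i\in P^{e_i}R_P$. Then
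\[
 e_1+\cdots+e_N\leq\height P.
\]
\end{lemma}

\begin{proof}
Let $t=\height P$, choose generators $z_1,\ldots,z_t$ of the maximal
ideal of the regular local ring $R_P$, and put
$J=(z_1^p,\ldots,z_t^p)$. A monomial of degree $N(p-1)$ in the $\Psi_i$
either has an exponent at least $p$ or has all exponents equal to $p-1$.
Since $f\in I^N$, it follows that
\begin{equation}\label{eq:membership}
 f^{p-1}\in
 \bigl(\Psi_1^p,\ldots,\Psi_N^p,\ (\Psi_1\cdots\Psi_N)^{p-1}\bigr)R_P.
\end{equation}
Each $\Psi_i$ lies in $PR_P$, so $\Psi_i^p\in J$. Suppose that
$\sum e_i>t$. The last generator in \eqref{eq:membership} then lies in
$P^{t(p-1)+1}R_P\subset J$, and hence $f^{p-1}\in J$. But $\Tr$ maps $J$
into $PR_P$, which contradicts \eqref{eq:trace}.
\end{proof}

The last lemma is the analogue for dimension of Shearer's inequality
\cite{CGFS}.

\begin{lemma}[Averaging over projections]\label{lem:average}
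Let $Z\subset\A^E$ be closed, and let $\mathcal S$ be a nonempty family
of subsets of the finite set $E$. Suppose that each element of $E$ lies
in the same fraction $\theta>0$ of the members of $\mathcal S$. If the
projection of $Z$ to $\A^S$ has dimension at most $D$ for every
$S\in\mathcal S$, then $\dim Z\leq D/\theta$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is irreducible. Choose $B\subset E$ whose
coordinates form a transcendence basis of $\kk(Z)$. The coordinates in
$B\cap S$ are algebraically independent on the projection to $\A^S$, so
$|B\cap S|\leq D$. The mean of $|B\cap S|$ over $\mathcal S$ is
$\theta|B|=\theta\dim Z$.
\end{proof}

\section{The dimension theorem}\label{sec:dimension}

We shall pass from characteristic $p$ to characteristic zero as follows.
Take finitely many homogeneous polynomials with integer coefficients. In
each degree, the ideal they generate is the image of an integer matrix,
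whose rank cannot increase modulo $p$. The Hilbert function of the
quotient over $\Q$ is therefore at most its Hilbert function over
$\F_p$, and the same inequality holds for dimensions. Field extensions
change neither quantity. We call this principle \emph{specialization}.

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}\textup{(a)}]
If $k$ of the $m+1$ vectors are zero, then $F$ vanishes to order at
least $k$. Thus $\codim M_k(F)\leq kN$. The locus $M_k(F)$ is cut out by
the Taylor coefficients of $F$ of order less than $k$, which are
homogeneous integer polynomials. By specialization, it is enough to
prove the opposite inequality over an algebraically closed field of
characteristic $p$.

Let $a\in\A^{mN}$ and $b\in\A^N$. In the expansion
\[
 F(b+y,a+x)=\sum_\omega b_\omega\Phi_\omega(a+x)
            +\sum_\omega y_\omega\Phi_\omega(a+x),
\]
no cancellation occurs between terms with different monomials in $y$.
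Hence $(b,a)\in M_k(F)$ if and only if
\begin{equation}\label{eq:two-conditions}
 \ord_a\Phi_\omega\geq k-1\ \text{ for all }\omega,
 \qquad
 \ord_a\Bigl(\sum_\omega b_\omega\Phi_\omega\Bigr)\geq k.
\end{equation}
Let $D(a)$ be the matrix whose column $\omega$ lists the Taylor
coefficients of $\Phi_\omega$ at $a$ of order $k-1$. Its entries are
polynomials in $a$. Given the first condition in
\eqref{eq:two-conditions}, the second says that $D(a)b=0$.

Let $Z$ be an irreducible component of $M_k(F)$. Let
$Y\subset\A^{mN}$ be the closure of its projection, and let $P$ be the
prime ideal of $Y$. The first condition in \eqref{eq:two-conditions}
holds on all of $Y$. In particular $P\supset I$, because $k\geq2$. Let
$\rho$ be the rank of $D$ over the function field $\kk(Y)$. A general
fiber of $Z\to Y$ lies in a linear space of dimension $N-\rho$, so
\begin{equation}\label{eq:fiber}
 \codim Z\geq\height P+\rho.
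\end{equation}

Choose a basis of $\kk(Y)^N$ whose last $N-\rho$ members span the kernel
of $D$. Lift it to the columns of a matrix $(u_{\omega i})$ over $R_P$.
This matrix is invertible, so the elements
\[
 \Psi_i=\sum_\omega u_{\omega i}\Phi_\omega\qquad(1\leq i\leq N)
\]
generate $IR_P$. At a general point $a\in Y$, each $\Psi_i$ is regular
and has order at least $k-1$. It differs from
$\sum_\omega u_{\omega i}(a)\Phi_\omega$ by a function of order at least
$k$ at $a$. For $i>\rho$ the vector $(u_{\omega i}(a))_\omega$ is in the
kernel of $D(a)$, and therefore $\ord_a\Psi_i\geq k$.

A function with order at least $j$ at the general points of $Y$ belongs
to $P^jR_P$. To see this, pass to an open set on which $Y$ is smooth and
$P$ is generated by part of a system of local coordinates. The modules
$P^\ell/P^{\ell+1}$ are then free over the coordinate ring of $Y$. An
element of $P^\ell R_P\setminus P^{\ell+1}R_P$ has nonzero class in the
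fiber of this module at a general point, so its order there is exactly
$\ell$.

We may thus apply Lemma~\ref{lem:orders} with $e_i=k-1$ for $i\leq\rho$
and $e_i=k$ for $i>\rho$. It gives
\[
 \height P\geq(k-1)\rho+k(N-\rho)=kN-\rho.
\]
With \eqref{eq:fiber}, this shows that $\codim Z\geq kN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension} for cubes of order $p$]
Index the entries of each layer by $\Omega=\F_p^r$, and let $G=\F_p^r$
act by translation. The form $F=\per_{p,r}$ is multilinear in its $p$
layers. A translation only permutes the indices in each of the last $r$
directions, so it fixes $F$. Here $N=p^r$, $m=p-1$, and
\begin{equation}\label{eq:degree}
 F(\one,\ldots,\one)/N=(p!)^r/p^r=\bigl((p-1)!\bigr)^r
\end{equation}
is prime to $p$. Hence Theorem~\ref{thm:symmetry} applies.

The nonzero Taylor coefficients of $F$ of order $j<p$ are exactly the
permanents of the subarrays of order $p-j$. Expansion along a layer
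shows that the permanents of order $h$ generate an ideal containing all
those of larger order. Consequently
\[
 V_h^r(p)=M_{p-h+1}(F).
\]
For $1\leq h<p$ we have $2\leq p-h+1\leq m+1$, and so
\begin{equation}\label{eq:prime-cube}
 \dim V_h^r(p)=p^{r+1}-(p-h+1)p^r=(h-1)p^r.
\end{equation}
This is \eqref{eq:main} for the cube.
\end{proof}

\begin{proof}[General formats]
Append $p-n_0$ zero layers to an $n_0\times p\times\cdots\times p$
array. This identifies $V_h(n_0,p,\ldots,p)$ with a closed subset of
$V_h^r(p)$. By \eqref{eq:prime-cube}, its dimension is at most
$(h-1)p^r$.

Now take the format $n_0\times\cdots\times n_r$. Let $\mathcal S$
consist of the subarrays that keep all $n_0$ layers and exactly $p$
indices in each other direction. Every entry lies in the fraction
$\theta=p^r/(n_1\cdots n_r)$ of these subarrays. Each of the
corresponding projections maps $V_h(n_0,\ldots,n_r)$ into
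$V_h(n_0,p,\ldots,p)$. Lemma~\ref{lem:average} gives
\[
 \dim V_h(n_0,\ldots,n_r)\leq(h-1)p^r/\theta=(h-1)\,n_1\cdots n_r.
\]
The arrays supported on the first $h-1$ layers attain this bound.
\end{proof}

\section{Cubes of arbitrary order}\label{sec:cubes}

Averaging controls the dimension when $h$ is small. For $h$ close to $n$
we need to control the codimension instead. We use the first step of the
pivot argument in \cite{Xie}, without its cubic relations.

\begin{lemma}\label{lem:pivot}
Over any field, and for $2\leq h\leq n$,
\[
 \codim V_h^r(n)\geq\codim V_{h-1}^r(n-1).
\]
\end{lemma}

\begin{proof}
Let $Y$ be the subarray in which every index is less than $n$. Fix all
entries outside $Y$, giving the corner $x_{n\ldots n}$ a nonzero value
$c$. Take a subarray $Y'$ of $Y$ of order $h-1$, and adjoin the index
$n$ in every direction. As a polynomial in $Y$, the permanent of the
enlarged subarray is
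\[
 c\per Y'+\text{terms of degree at most }h-2.
\]
Indeed, a monomial that avoids the corner needs at least two entries to
cover the $r+1$ adjoined indices.

The zero set of finitely many polynomials has dimension at most that of
the zero set of their top-degree forms. This follows by intersecting the
projective closure of each positive-dimensional component with the
hyperplane at infinity. Hence the arrays $Y$ that complete the fixed
entries to a point of $V_h^r(n)$ form a set of dimension at most
$\dim V_{h-1}^r(n-1)$. Letting the fixed entries vary proves the
asserted bound on the open set $x_{n\ldots n}\neq0$. Permutations of the
indices move any entry to the corner, and the only array with no nonzero
entry is the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
Put $k=n-h+1\geq2$. Both assertions concern the same nonnegative excess
\[
 e=\dim V_h^r(n)-(h-1)n^r=kn^r-\codim V_h^r(n).
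\]
Let $p$ be the largest prime not exceeding $n$. By \cite{BHP},
$p\geq n-n^{0.525}$ for large $n$.

Suppose that $h<p$. Apply Lemma~\ref{lem:average} to all cubical
subarrays of order $p$, for which $\theta=(p/n)^{r+1}$. By
\eqref{eq:prime-cube}, we get $\dim V_h^r(n)\leq(h-1)n^{r+1}/p$, that
is,
\begin{equation}\label{eq:small-h}
 e\leq(h-1)\,n^r\,(n/p-1).
\end{equation}
Suppose instead that $k\leq p$. Applying Lemma~\ref{lem:pivot} a total
of $n-p$ times gives
$\codim V_h^r(n)\geq\codim V_{p-k+1}^r(p)=kp^r$, that is,
\begin{equation}\label{eq:small-k}
 e\leq k\,(n^r-p^r).
\end{equation}
The numbers $h-1$ and $k$ add up to $n$. For large $n$ we can therefore
use \eqref{eq:small-h} when $h-1\leq k$, and \eqref{eq:small-k}
otherwise. In both cases
\[
 e=O_r(n^{-0.475})\cdot\min(h-1,k)\,n^r,
\]
which gives the two estimates at once.
\end{proof}

\section{Reduced complete intersections}\label{sec:radical}

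\begin{proof}[Proof of Theorem~\ref{thm:symmetry}\textup{(b)}]
Begin over $\overline{\F}_p$. Lemma~\ref{lem:orders}, applied to the
$\Phi_\omega$ themselves with all $e_i=1$, shows that every prime
containing $I$ has height at least $N$. So the $N$ homogeneous forms
$\Phi_\omega$ are a regular sequence. By specialization they are a
regular sequence in characteristic zero as well.

Set $\varphi(u)=\kappa^{-1}\Tr(f^{p-1}u)$. By \eqref{eq:trace},
$\varphi(u^p)=u$, so $\varphi$ is a Frobenius splitting. It preserves
$I$, because
\[
 \varphi(\Phi_\omega u)
  =\kappa^{-1}\Phi_\omega\Tr\bigl((f/\Phi_\omega)^{p-1}u\bigr).
\]
Thus $u^p\in I$ implies $u\in I$, and $I$ is radical. The quotient over
$\F_p$ embeds in the quotient over $\overline{\F}_p$, so it is reduced
too.

For characteristic zero, consider the graded ring
$A=\Z_{(p)}[x_{s,\omega}]/(\Phi_\omega:\omega\in\Omega)$. The rings
$A\otimes\Q$ and $A/pA$ are complete intersections of forms of the same
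degrees, so they have the same Hilbert function. Each graded piece $A_j$
is therefore a free $\Z_{(p)}$-module of finite rank. Suppose that
$A\otimes\Q$ is not reduced. Its nilradical is homogeneous, so it has a
nonzero homogeneous nilpotent element. A rational multiple of this
element lies in $A_j\setminus pA_j$ for some $j$, and is nilpotent in
$A$ because $A$ is torsion-free. Its image is a nonzero nilpotent of
$A/pA$, a contradiction.

Finally, $\Q$ and $\F_p$ are perfect, and a reduced algebra over a
perfect field stays reduced under every extension of that field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
Take $F=\per_{p,r}$ and let $y$ be one of its layers. The hypotheses of
Theorem~\ref{thm:symmetry} were verified in
Section~\ref{sec:dimension}. The forms $\Phi_\omega$ are the $p^r$
maximal permanents of the other $p-1$ layers, so part (b) applies.
\end{proof}

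\section{Consequences and scope}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
The first derivatives of $\per_{n,r}$ are its subpermanents of order
$n-1$. Hence $\Crit(\per_{n,r})=V_{n-1}^r(n)$, and we take $h=n-1$ in
Theorems~\ref{thm:dimension} and~\ref{thm:cubes}.
\end{proof}

\begin{corollary}\label{cor:hilbert}
Let $p$ be prime. In characteristic zero or $p$, the quotient by
$I_{p-1}(p-1,p,\ldots,p)$ has Hilbert series
\[
 \frac{(1-t^{p-1})^{p^r}}{(1-t)^{(p-1)p^r}}.
\]
Every component of the variety has dimension $(p-2)p^r$, and the degrees
of the components add up to $(p-1)^{p^r}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:radical}, the ideal is radical and is generated by a
regular sequence of $p^r$ forms of degree $p-1$ in $(p-1)p^r$ variables.
\end{proof}

As in \cite{Xie}, the \emph{product count} of a form is the least number
of products of two forms of positive degree whose sum is the given form.
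It is the strength of the form, up to a shift by one in some
conventions. For a multilinear form, the \emph{partition rank} is
defined in the same way, with the two factors required to be multilinear
in complementary sets of vectors. The \emph{geometric rank} of
$\sum y_\omega\Phi_\omega$ is the height of the ideal $(\Phi_\omega)$
\cite{KMZ}.

\begin{corollary}\label{cor:strength}
Under the hypotheses of Theorem~\ref{thm:symmetry}, and in
characteristic zero or $p$, the product count, partition rank, and
geometric rank of $F$ all equal $N$. In characteristic zero and for
fixed $r$, the product count and partition rank of $\per_{n,r}$ are
$(1-o(1))n^r$, and both equal $n^r$ when $n$ is prime.
\end{corollary}

\begin{proof}
If $F=\sum_{i=1}^sA_iB_i$, then $F$ vanishes to order at least two on
the common zeros of the $A_i$ and $B_i$. This set contains the origin,
so it has codimension at most $2s$. Thus $2s\geq\codim M_2(F)=2N$. The
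expression $F=\sum y_\omega\Phi_\omega$ has $N$ terms and is admissible
for partition rank. The geometric rank is $N$ by
Theorem~\ref{thm:symmetry}(b). For $\per_{n,r}$, argue in the same way
with Corollary~\ref{cor:critical}.
\end{proof}

For example, the usual permanent of order $n$ has product count $n$
\cite{Xie}, whereas its polarization $\per_{n,2}$ has product count
$(1-o(1))n^2$.

\begin{remark}[The degree condition]
Symmetry alone is not enough in Theorem~\ref{thm:symmetry}. For an odd
prime $p$, the determinant of order $p$ is multilinear in its rows and
is fixed by a cyclic shift of its columns. Its critical locus has
codimension four rather than $2p$. The hypothesis that fails is the
condition on $F(\one,\ldots,\one)$, which is zero here.
\end{remark}

These results fall short of an exact formula in every format. For
$r\geq2$ and a cube of composite order, Theorem~\ref{thm:cubes} gives
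only the leading term. The method does not reach proper prime powers,
since the analogue of \eqref{eq:degree} is then divisible by $p$. It
also does not treat large cubes over a field of fixed positive
characteristic. For matrices, neither restriction is needed outside
characteristic two, by \cite{Xie}. Reducedness is proved only in the
format of Theorem~\ref{thm:radical}. No circuit lower bound follows,
since the product count is smaller than the number of variables.

\appendix
\section{A check by hand}\label{app:check}

Take $p=3$ and $r=1$, so that $m=2$ and $N=3$. The forms are
$u_iv_j+u_jv_i$ for $1\leq i<j\leq3$. Over $\F_3$ they have $53$ common
zeros with $u=0$ or $v=0$. There are $12$ more with $u$ and $v$
supported on one common coordinate, and $24$ with $u$ and $v$ supported
on two. Thus $|Z|=89\equiv-1\pmod3$, in agreement with
\eqref{eq:orbits}. The coefficient of $\prod u_i^2v_i^2$ in $f^2$ is
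\[
 \binom20^3+\binom21^3+\binom22^3=10\equiv1\pmod3,
\]
in agreement with \eqref{eq:warning}. This example only illustrates the
signs, and the proofs do not depend on it.

\end{document}
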